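\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dr}{\underline{d}}
\newcommand{\lat}{\partial_L}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\title{A short proof that the action determines\\ the covariant phase space with boundaries}
\author{Claude}
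\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margalef-Bentabol and Villase\~nor proved that a local action on a space-time with boundary induces a canonical presymplectic form on its space of solutions, and that its variational symmetries are generated by canonical Noether charges. Their proof goes through the cohomology of a relative variational bicomplex. We give a proof that uses only Stokes' theorem, Cartan's formula and cut-off functions. The differential of the action splits in exactly one way into a field-equation term, an initial term and a final term. This splitting yields a symplectic potential that depends only on the action and the Cauchy surface, and the theorem can be read off from it. The two topological hypotheses of the original statement are not needed, and every local symmetry of the action turns out to be Hamiltonian.
\end{abstract}

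\tableofcontents

\section{Introduction}

Covariant phase space (CPS) methods equip the space of solutions $\Sol$ of a field theory with a presymplectic form, which is extracted from the boundary terms in the variation of the action $S$. On a space-time $M=[t_i,t_f]\times\Sigma$ of dimension $n$ with $\partial\Sigma\neq\varnothing$, the construction involves many choices. One picks a Lagrangian and a symplectic potential in the bulk, another of each on the boundary, and a Cauchy surface $C$. The Noether charge of a symmetry requires two further potentials.

The main theorem of Margalef-Bentabol and Villase\~nor \cite[\S\S3.5--3.6]{MV} says that the outcome is canonical. It has three parts, whose terms are defined in Section~\ref{sec:cps}.
\begin{enumerate}
\item[(A)] The closed $2$-form $\Omega^C$ on the space of all fields depends only on $S$ and $C$. Its restriction $\Omega_S$ to $\Sol$ does not depend on $C$.
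\item[(B)] The Noether charge of a $\dr$-symmetry $X$ depends only on $S$, $X$ and $C$, and is linear in $X$. Its restriction $H_X$ to $\Sol$ depends only on $S$ and on $\overline X:=X|_{\Sol}$.
\item[(C)] Such an $X$ is tangent to $\Sol$ and satisfies the Hamilton equation $\iota_{\overline X}\Omega_S=\delta H_X$.
\end{enumerate}
In \cite{MV} the fields are sections of a bundle with contractible fibres, and (B) and (C) are proved under the assumption $H^{n-1}(M,\partial M)=0$.

We prove (A), (B) and (C) without either hypothesis. The first variation of the action has the form
\[
\delta S=\bE_M+\Lambda_f-\Lambda_i ,
\]
where $\bE_M$ is the integral of the bulk and boundary field equations against the variation, and $\Lambda_i,\Lambda_f$ are supported at the initial and final times. Multiplying the variation by cut-off functions isolates each of the three terms, so each is determined by $S$. Hence so is the $1$-form
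\[
\vartheta^C:=\Lambda_i-\bE_N ,
\]
where $N$ is the past of $C$. One line of computation gives $\Omega^C=\delta\vartheta^C$, and another shows that the Noether charge is $-\iota_X\vartheta^C$. This proves (A) and (B). The same cut-off argument shows that $\Lie_X\vartheta^C$ vanishes at solutions, and (C) is then Cartan's formula.

\subsection{State of the art}

The modern CPS formalism goes back to Crnkovi\'c and Witten \cite{CW}, Zuckerman \cite{Z}, and Lee and Wald \cite{LW}. Harlow and Wu \cite{HW} gave a systematic treatment of finite boundaries. The decomposition of $\delta S$ above appears in their equation (2.21), with the boundary conditions built into the space of fields, and their \S4.2 contains a Noether theorem.

The proof in \cite{MV} classifies all the possible choices and then checks that the differences integrate to zero. It rests on the horizontal exactness theorem of Takens and Wald \cite{T,W}, on the classification of null Lagrangians \cite[Theorem 5.9]{A}, and on Lefschetz duality. The first two have to be adapted to manifolds with boundary. The comparison with the canonical formalism in \cite{MV2} also uses horizontal exactness. The recent account \cite[\S2.3]{M} follows the route of \cite{MV} and keeps a topological hypothesis.

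The ingredients of our proof have clear antecedents. Marsden, Patrick and Shkoller \cite{MPS} define the symplectic potential as the boundary part of $\delta S$, in mechanics and in first-order field theory. Their Theorem 2.1 is the mechanical prototype of our Proposition~\ref{prop:potential}. Bernardes, Erler and F\i rat \cite{BEF,BEF2} express the form on $\Sol$ through the linearized equations and a smoothed step function of time, and show that symmetries of the action are Hamiltonian. Ali and Stettinger \cite{AS} study that form in the presence of a spatial boundary. These constructions live on the space of solutions, whereas (A) and (B) also concern arbitrary fields. Finally, \cite{MV} itself uses variations that vanish near the initial or final time to prove (C), and our proof of Theorem~\ref{thm:hamilton} merges the two arguments given there.

Our contribution is to apply the cut-off argument away from the solutions, where it produces $\vartheta^C$. The classification of the choices then becomes unnecessary, and with it all the cohomological input.

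\subsection{Structure of the paper}

Section~\ref{sec:background} fixes the notation and proves the one lemma that we need. Section~\ref{sec:cps} proves (A) in Theorem~\ref{thm:omega}, and (B) and (C) in Theorems~\ref{thm:hamilton} and~\ref{thm:noether}. Section~\ref{sec:examples} works out an example and shows that two of the remaining hypotheses are necessary.

\section{Mathematical background}\label{sec:background}

\subsection{Differential geometry on $M$}

Let $M=[t_i,t_f]\times\Sigma$, where $t_i<t_f$ and $\Sigma$ is an oriented $(n-1)$-manifold, possibly with boundary. In the terminology of \cite{MV}, $\partial M$ consists of two \emph{lids} $\Sigma_i,\Sigma_f$ and the \emph{lateral boundary} $\lat M=[t_i,t_f]\times\partial\Sigma$. A \emph{slice} is a Cauchy surface $C$ with $\partial C\subset\lat M$. The letter $N$ always denotes the region between $\Sigma_i$ and $C$, and $\lat N$ denotes its lateral boundary. For $C=\Sigma_f$ we have $N=M$.

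We orient $M$ by $dt\wedge\mathrm{vol}_\Sigma$, the slices and lids like $\Sigma$, and $\lat M$ and $\partial C$ as boundaries. Thus
\[
\partial N=C-\Sigma_i+\lat N,\qquad\qquad \partial(\lat N)=\partial\Sigma_i-\partial C .
\]

A \emph{pair} $\ba=(\alpha,\overline\alpha)$ of degree $k$ consists of a $k$-form on $M$ and a $(k-1)$-form on $\lat M$. Its relative differential \cite{BT} is $\dr\ba:=(d\alpha,\jmath^*\alpha-d\overline\alpha)$, where $\jmath$ is the inclusion of the boundary. We denote integrals by subscripts:
\[
\ba_N:=\int_N\alpha-\int_{\lat N}\overline\alpha\quad(k=n),\qquad\qquad
\ba_C:=\int_C\alpha-\int_{\partial C}\overline\alpha\quad(k=n-1).
\]
For the lids we write $\ba_i$ and $\ba_f$. Stokes' theorem on $N$ and on $\lat N$ gives
\begin{equation}\label{eq:stokes}
(\dr\ba)_N=\ba_C-\ba_i .
\end{equation}

\subsection{Differential geometry on $\F$}

Let $\F$ be the space of smooth sections of an arbitrary fibre bundle over $M$, or an open subset of it. As in \cite{MV}, some components $\phi^I$ may be assigned fixed values on all or part of $\lat M$. The other components are called \emph{free}. A \emph{variation} $V\in T_\phi\F$ is a vertical vector field along $\phi$ whose components vanish wherever those of $\phi$ are fixed. In particular,
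\begin{equation}\label{eq:module}
V\in T_\phi\F,\quad h\in C^\infty(M)\qquad\Longrightarrow\qquad hV\in T_\phi\F .
\end{equation}

A form on $M\times\F$ or $\lat M\times\F$ is \emph{local} if its value at a point $p$ depends smoothly on $p$ and on finitely many derivatives at $p$ of the field and its variations. Derivatives transverse to the boundary are allowed. A vector field $X$ on $\F$ is local if $X_\phi(p)$ depends on $\phi$ in the same way. As in \cite{MV}, we consider only local forms and local vector fields.

We write $\delta$, $\iota_X$ and $\Lie_X=\iota_X\delta+\delta\iota_X$ for the exterior derivative, interior product and Lie derivative on $\F$. They preserve locality and commute with $d$ and with integration. Moreover $\delta^2=0$, so $\Lie_X\delta=\delta\Lie_X$. These are the usual rules for differentiating with respect to parameters, and they do not require $X$ to have a flow.

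If $\Sigma$ is compact, all our integrals converge. Otherwise we follow \cite{MV} in assuming fall-off conditions that justify the integrals, their variations and \eqref{eq:stokes}. We then use \eqref{eq:module} only for compactly supported $h$ and for functions of $t$.

\subsection{Separating the bulk from the lids}

Two kinds of terms will occur.
\begin{itemize}
\item A \emph{source pair} at $\phi$ is a $C^\infty(M)$-linear map $V\mapsto\bA(V)$ from $T_\phi\F$ to smooth pairs of degree $n$. An example is $\bA=(A_I,\overline a_I)\,\delta\phi^I$, in which the variation is not differentiated.
\item A \emph{lid term} at $\Sigma_i$ is a form on $\F$ obtained by integrating local forms over $\Sigma_i$ and $\partial\Sigma_i$, and likewise at $\Sigma_f$. The operators $\delta$, $\iota_X$ and $\Lie_X$ send lid terms to lid terms. A lid $1$-form annihilates every variation that vanishes near its lid.
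\end{itemize}

\begin{lemma}[Separation]\label{lem:sep}
Let $\bA$ be a source pair at $\phi\in\F$, and let $k_i,k_f$ be lid $1$-forms at $\Sigma_i,\Sigma_f$. If $\bA_M+k_f-k_i=0$ on $T_\phi\F$, then $\bA$, $k_i$ and $k_f$ all vanish on $T_\phi\F$.
\end{lemma}

\begin{proof}
Fix $V\in T_\phi\F$ and write $\bA(V)=(\alpha,\overline\alpha)$. If $h$ has compact support disjoint from the lids, evaluating the hypothesis on $hV$ gives
\[
\int_M h\,\alpha=\int_{\lat M}h\,\overline\alpha .
\]
Taking $h$ supported in the interior of $M$ gives $\alpha=0$, and general $h$ then gives $\overline\alpha=0$. Hence $\bA=0$ and $k_i=k_f$ on $T_\phi\F$. Now choose $\chi(t)$ equal to $1$ near $t_i$ and to $0$ near $t_f$. Then $k_i(V)=k_i(\chi V)=k_f(\chi V)=0$.
\end{proof}

\begin{remark}\label{rem:collar}
Let $\nu$ be a vector field transverse to $\lat M$. Using a collar, we can choose $h$ and $\chi$ constant along $\nu$ near $\lat M$, without changing their boundary values. Such functions preserve Neumann and Robin conditions along $\nu$, so these conditions may also be built into $\F$. With the same choice, the proof works when the boundary component of $\bA(V)$ involves the transverse derivatives $\partial_\nu^kV$.
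\end{remark}

\section{Geometric structures in CPS}\label{sec:cps}

\subsection{Action}

\begin{definition}
A \emph{local action} is a function on $\F$ of the form
\begin{equation}\label{eq:action}
S=\bL_M+B_f-B_i ,
\end{equation}
where $\bL=(L,\overline\ell)$ is a local pair of degree $n$ and $B_i,B_f$ are lid terms. A \emph{presentation} of $S$ is an expression \eqref{eq:action} together with local pairs $\bE=(E_I,\overline b_I)\,\delta\phi^I$ and $\bT=(\Theta,\overline\theta)$ such that
\begin{equation}\label{eq:present}
\delta\bL=\bE+\dr\bT .
\end{equation}
\end{definition}

The actions $\int_ML-\int_{\partial M}\overline\ell$ of \cite{MV} correspond to
\begin{equation}\label{eq:B}
B_i=-\int_{\Sigma_i}\overline\ell,\qquad\qquad B_f=-\int_{\Sigma_f}\overline\ell .
\end{equation}
General lid terms also cover actions with corner contributions. In components, \eqref{eq:present} reads
\[
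\delta L=E_I\,\delta\phi^I+d\Theta,\qquad\qquad
\delta\overline\ell-\jmath^*\Theta=\overline b_I\,\delta\phi^I-d\overline\theta ,
\]
where only the free components occur in the boundary sum. The first identity is integration by parts. The second is the standing hypothesis of \cite[\S3.4]{MV}, without which $\overline\theta$ is not defined. Accordingly, we assume that $S$ has a presentation.

\subsection{Variations}

Integrating \eqref{eq:present} over $N$ and using \eqref{eq:stokes}, we get
\begin{equation}\label{eq:dLN}
\delta\bL_N=\bE_N+\bT_C-\bT_i .
\end{equation}
For $N=M$ this gives
\begin{equation}\label{eq:dS}
\boxed{\ \delta S=\bE_M+\Lambda_f-\Lambda_i\ }
\end{equation}
with the lid terms $\Lambda_i:=\bT_i+\delta B_i$ and $\Lambda_f:=\bT_f+\delta B_f$.

\begin{proposition}\label{prop:potential}
The forms $\bE$ and $\Lambda_i$ depend only on $S$. Hence the $1$-form
\[
\boxed{\ \vartheta^C:=\Lambda_i-\bE_N\ }
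\]
depends only on $S$ and $C$. For every presentation,
\begin{equation}\label{eq:key}
\bT_C=\vartheta^C+\delta(\bL_N-B_i).
\end{equation}
\end{proposition}

\begin{proof}
Subtract the identities \eqref{eq:dS} for two presentations, and apply Lemma~\ref{lem:sep} at each $\phi\in\F$. Equation \eqref{eq:key} is \eqref{eq:dLN} with $\bT_i=\Lambda_i-\delta B_i$.
\end{proof}

\begin{remark}
If $S$ has one presentation, then every expression $S=\bL'_M+B'_f-B'_i$ can be completed to one. Indeed, global integration by parts \cite{A} writes any local top form that is linear in $\delta\phi$ as a term without derivatives of $\delta\phi$ plus $d$ of a local form. Apply this on $M$, and then on $\lat M$ with the transverse derivatives regarded as additional fields. The result is $\delta\bL'=\bE'+\dr\bT'$, where the boundary component of $\bE'$ may involve transverse derivatives of $\delta\phi$. Lemma~\ref{lem:sep}, in the form of Remark~\ref{rem:collar}, gives $\bE'=\bE$.
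\end{remark}

\subsection{Space of solutions}

The \emph{space of solutions} is $\Sol:=\{\phi\in\F:\bE_\phi=0\}$. By Lemma~\ref{lem:sep}, it consists of the fields at which $\delta S$ reduces to lid terms.

Let $\phi\in\Sol$ and $W\in T_\phi\F$. Differentiating the coefficients of $\bE$ along $W$ gives the source pair
\[
D_W\bE:=\big(W(E_I),W(\overline b_I)\big)\,\delta\phi^I .
\]
It does not depend on the fibre coordinates, because the coefficients vanish at $\phi$. As usual, $T_\phi\Sol$ is the space of solutions $W$ of the linearized equations $D_W\bE=0$. We do not need $\Sol$ to be a manifold. The Leibniz rule, together with $\bE_\phi=0$, gives
\begin{equation}\label{eq:leibniz}
\delta\bE(V,W)=D_V\bE(W)-D_W\bE(V),\qquad \Lie_X\bE=D_X\bE\qquad\text{at }\phi\in\Sol .
\end{equation}

\subsection{Symplectic structure}

\begin{definition}
The \emph{presymplectic form} of a presentation on the slice $C$ is
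\[
\Omega^C:=\delta\bT_C=\int_C\delta\Theta-\int_{\partial C}\delta\overline\theta .
\]
\end{definition}

\begin{theorem}\label{thm:omega}
We have $\Omega^C=\delta\vartheta^C$ on all of $\F$. In particular, $\Omega^C$ is closed and depends only on $S$ and $C$. Its restriction $\Omega_S$ to $\Sol$ does not depend on $C$.
\end{theorem}

\begin{proof}
Applying $\delta$ to \eqref{eq:key} gives $\Omega^C=\delta\vartheta^C=\delta\Lambda_i-\delta\bE_N$. By \eqref{eq:leibniz}, the last term vanishes on $T_\phi\Sol$. So $\Omega_S$ is the restriction of $\delta\Lambda_i$.
\end{proof}

\subsection{Symmetries}

\subsubsection*{The Hamilton equation}

\begin{definition}
A local vector field $X$ on $\F$ is a \emph{symmetry} of $S$ if $\Lie_XS=\sigma_f-\sigma_i$ for some lid terms $\sigma_i,\sigma_f$. Its \emph{charge} on $C$ is
\[
H_X^C:=\sigma_i-\iota_X\vartheta^C .
\]
\end{definition}

Two choices of $\sigma_i$ differ by a locally constant function on $\F$. To see this, subtract the two expressions for $\Lie_XS$, apply $\delta$, and use Lemma~\ref{lem:sep} with $\bA=0$. On $\Sol$ we have $\vartheta^C=\Lambda_i$, so the restriction $H_X$ of $H^C_X$ does not depend on $C$.

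\begin{theorem}\label{thm:hamilton}
Every symmetry $X$ is tangent to $\Sol$, and its restriction $\overline X$ satisfies
\[
\boxed{\ \iota_{\overline X}\Omega_S=\delta H_X\ }
\]
\end{theorem}

\begin{proof}
Apply $\Lie_X$ to \eqref{eq:dS}. Since $\Lie_X\delta S=\delta\sigma_f-\delta\sigma_i$, equation \eqref{eq:leibniz} gives, at any $\phi\in\Sol$,
\[
(D_X\bE)_M+(\Lie_X\Lambda_f-\delta\sigma_f)-(\Lie_X\Lambda_i-\delta\sigma_i)=0\qquad\text{on }T_\phi\F .
\]
By Lemma~\ref{lem:sep}, $D_X\bE=0$ and $\Lie_X\Lambda_i=\delta\sigma_i$ at $\phi$. The first identity says that $X_\phi\in T_\phi\Sol$. Together they give $\Lie_X\vartheta^C=\delta\sigma_i$ at $\phi$. Cartan's formula now yields
\[
\iota_X\Omega^C=\Lie_X\vartheta^C-\delta\iota_X\vartheta^C=\delta H_X^C\qquad\text{at }\phi .\qedhere
\]
\end{proof}

\subsubsection*{Noether charges}

It remains to identify $H^C_X$ with the charge computed from a Lagrangian.

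\begin{definition}
Let $S=\int_ML-\int_{\partial M}\overline\ell$. Following \cite{MV}, a local vector field $X$ is a \emph{$\dr$-symmetry} of $(L,\overline\ell)$ if there are local forms $s$ on $M$ and $\overline s$ on $\partial M$ with
\begin{equation}\label{eq:dsym}
\Lie_XL=ds\quad\text{on }M,\qquad\qquad \Lie_X\overline\ell=\jmath^*s-d\overline s\quad\text{on }\partial M .
\end{equation}
Here $\overline s$ is a form on each face of $\partial M$, with matching pullbacks to the corners. We call $X$ a \emph{weak $\dr$-symmetry} if the second equation is required only on $\lat M$. The weak notion includes time translations and makes sense for every action \eqref{eq:action}. In both cases, put $\bs:=(s,\overline s)$. The \emph{Noether current} is $\bJ:=\bs-\iota_X\bT$, and the \emph{Noether charge} is its integral $\bJ_C$.
\end{definition}

\begin{theorem}\label{thm:noether}
Every weak $\dr$-symmetry is a symmetry, and its Noether charge equals $H^C_X$ for a suitable choice of $\sigma_i$. Hence the Noether charge satisfies the Hamilton equation. For a $\dr$-symmetry,
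\[
\boxed{\ \bJ_C=-\iota_X\vartheta^C\ }
\]
This depends only on $S$, $X$ and $C$, and is linear in $X$. Its restriction to $\Sol$ is $\phi\mapsto-\Lambda_i(\overline X_\phi)$, which depends only on $S$ and $\overline X$.
\end{theorem}

\begin{proof}
Integrating $\Lie_X\bL=\dr\bs$ over $N$ gives $\Lie_X\bL_N=\bs_C-\bs_i$. The case $N=M$ shows that $X$ is a symmetry, with $\sigma_i=\bs_i+\Lie_XB_i$ and $\sigma_f=\bs_f+\Lie_XB_f$. Contracting \eqref{eq:key} with $X$, we find
\[
\iota_X\bT_C=\iota_X\vartheta^C+\bs_C-\sigma_i ,
\]
which says that $\bJ_C=H^C_X$. If \eqref{eq:dsym} also holds on $\Sigma_i$, then \eqref{eq:B} and Stokes' theorem give
\[
\Lie_XB_i=-\int_{\Sigma_i}(s-d\overline s)=-\bs_i ,
\]
so $\sigma_i=0$. The remaining assertions follow from Proposition~\ref{prop:potential}.
\end{proof}

This completes the proof of (A), (B) and (C). For a weak $\dr$-symmetry, the charge is unique only up to a locally constant function. This cannot be improved, because one may add to $s$ the pullback of a top form on $\Sigma$ with nonzero integral.

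\section{Examples}\label{sec:examples}

In practice it is enough to bring $\delta S$ into the form \eqref{eq:dS} by any means. Lemma~\ref{lem:sep} guarantees that the initial term is $\Lambda_i$, and $\Omega_S$ is the restriction of $\delta\Lambda_i$.

\subsection{A string with a mass at one end}

Take $\Sigma=[0,1]$ and a scalar field with $\phi(t,0)=0$. Put $q(t):=\phi(t,1)$ and
\[
S=\int_{t_i}^{t_f}\sigma\,dt,\qquad\qquad
\sigma:=\frac12\int_0^1(\dot\phi^2-\phi'^2)\,dx+\frac m2\,\dot q^2 .
\]
Integration by parts gives the field equations $\ddot\phi=\phi''$ and $m\ddot q=-\phi'(t,1)$, and the lid term
\[
\Lambda_i=\Big(\int_0^1\dot\phi\,\delta\phi\,dx+m\,\dot q\,\delta q\Big)\Big|_{t_i}.
\]
Therefore $\Omega_S=\int_0^1\delta\dot\phi\wedge\delta\phi\,dx+m\,\delta\dot q\wedge\delta q$, which has a boundary contribution. The time translation $X_\phi=\dot\phi$ satisfies $\Lie_XS=\sigma|_{t_f}-\sigma|_{t_i}$. With our sign conventions, its charge is minus the energy:
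\[
H_X=\sigma|_{t_i}-\iota_X\Lambda_i=-\frac12\int_0^1(\dot\phi^2+\phi'^2)\,dx-\frac m2\,\dot q^2 .
\]

\subsection{Two hypotheses that cannot be dropped}

Let $n=1$ and $L=\frac12\dot q^2\,dt$. The solutions are $q=a+b(t-t_i)$, and $\Omega_S=\delta b\wedge\delta a$.

\emph{Symmetries must be local.} The non-local vector field $X_q(t):=q(t_i)$ satisfies $\Lie_XL=0$. However, $\iota_{\overline X}\Omega_S=-a\,\delta b$ is not closed.

\emph{Variations must admit cut-offs.} Following an example in \cite[\S5.3]{MV}, replace $\F$ by $\{\ddot q=0\}$, for which \eqref{eq:module} fails. The pairs $(L,\frac12q\dot q)$ and $(0,0)$ both define the zero action on this space. Their potentials $\dot q\,\delta q$ and $0$ give the different forms $\delta b\wedge\delta a$ and $0$.

\section{Summary and Conclusions}

The presymplectic form and the Noether charges of a local action are $\delta\vartheta^C$ and $-\iota_X\vartheta^C$, for a $1$-form $\vartheta^C$ that is read off from $\delta S$. The main theorem of \cite{MV} follows from this and from Lemma~\ref{lem:sep}. The argument does not depend on the order of the Lagrangian, on corner terms, or on the topology of the bundle or of $\Sigma$.

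Two points go beyond \cite{MV}. First, its conclusions state that the independence of the Lagrangian fails for non-contractible bundles. The null Lagrangians cited there show that $S$ need not determine the cohomology class of $(L,\overline\ell)$. By Theorem~\ref{thm:omega}, $S$ still determines $\Omega^C$. Second, Theorem~\ref{thm:hamilton} applies to every local symmetry of the action, and not only to $\dr$-symmetries.

We have not reproved the auxiliary results of \cite{MV} on how two choices of Lagrangians, potentials or currents differ before integration. Those are cohomological statements of independent interest, and (A), (B) and (C) do not require them.

\begin{thebibliography}{99}

\bibitem{AS} M.~Ali and G.~Stettinger, \emph{The BEF symplectic form: a Lagrangian perspective}, arXiv:2604.07334.

\bibitem{A} I.~M.~Anderson, \emph{The variational bicomplex}, technical report, Utah State University, 1989.

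\bibitem{BEF} V.~Bernardes, T.~Erler and A.~H.~F\i rat, \emph{Covariant phase space and $L_\infty$ algebras}, arXiv:2506.20706.

\bibitem{BEF2} V.~Bernardes, T.~Erler and A.~H.~F\i rat, \emph{Conserved charges and $L_\infty$ algebras}, arXiv:2606.26224.

\bibitem{BT} R.~Bott and L.~W.~Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem{CW} \v{C}.~Crnkovi\'c and E.~Witten, \emph{Covariant description of canonical formalism in geometrical theories}, in Three hundred years of gravitation, Cambridge University Press, 1987.

\bibitem{HW} D.~Harlow and J.-q.~Wu, \emph{Covariant phase space with boundaries}, JHEP 10 (2020) 146, arXiv:1906.08616.

\bibitem{LW} J.~Lee and R.~M.~Wald, \emph{Local symmetries and constraints}, J. Math. Phys. 31 (1990) 725.

\bibitem{M} J.~Margalef-Bentabol, \emph{xCPS: an xAct package for covariant phase space, Noether charges, and entropy}, arXiv:2606.05204.

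\bibitem{MV} J.~Margalef-Bentabol and E.~J.~S.~Villase\~nor, \emph{Geometric formulation of the Covariant Phase Space methods with boundaries}, Phys. Rev. D 103 (2021) 025011, arXiv:2008.01842.

\bibitem{MV2} J.~Margalef-Bentabol and E.~J.~S.~Villase\~nor, \emph{Proof of the equivalence of the symplectic forms derived from the canonical and the covariant phase space formalisms}, arXiv:2204.06383.

\bibitem{MPS} J.~E.~Marsden, G.~W.~Patrick and S.~Shkoller, \emph{Multisymplectic geometry, variational integrators, and nonlinear PDEs}, Commun. Math. Phys. 199 (1998) 351, arXiv:math/9807080.

\bibitem{T} F.~Takens, \emph{A global version of the inverse problem of the calculus of variations}, J. Differential Geom. 14 (1979) 543.

\bibitem{W} R.~M.~Wald, \emph{On identically closed forms locally constructed from a field}, J. Math. Phys. 31 (1990) 2378.

\bibitem{Z} G.~J.~Zuckerman, \emph{Action principles and global geometry}, in Mathematical aspects of string theory, World Scientific, 1987.

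\end{thebibliography}

\end{document}
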